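# Instability of Domain Structures and Zig-zags in Fourth-Order Ginzburg-Landau Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In systems with two competing wave numbers, domain walls can lock into each other. Raitt and Riecke found numerically that the resulting domain structures can be stable without phase conservation. They expected the corresponding zig-zags to be stable beyond a certain quench depth, but allowed only one-dimensional perturbations. We prove that in the two-dimensional isotropic equation no domain structure is stable close to threshold. Let $\mu$ be the reduced distance from threshold and $L$ the width of the narrowest domain. Structures with $L\le c/\mu$ are unstable already in one dimension. Structures with $L\ge C\mu^{-1/2}\ln(1/\mu)$ are unstable in two dimensions, with a growth rate of at least $c\mu^2/L^2$. The two ranges overlap. The results hold for any number and arrangement of walls, in the Newell-Whitehead-Segel equation and in the planar complex Swift-Hohenberg equation. Zig-zags are therefore unstable also when the quench is too deep.

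PACS numbers: 47.20.Ky, 47.54.-r, 02.30.Jr

## I. Introduction

Steady patterns far from equilibrium are usually periodic [1]. If two wave numbers compete, however, the system can split into domains of either wave number, separated by domain walls. Such structures have been observed in convection in a narrow channel [2]. Their two-dimensional counterparts are zig-zags, in which oblique rolls of two orientations alternate.

Raitt and Riecke [3] described both by a fourth-order Ginzburg-Landau equation. Its walls have oscillatory tails, and their computations showed that domains of quantized length can be stable without phase conservation. Gelens and Knobloch later studied these frozen states in the complex Swift-Hohenberg equation [4].

Two questions were left open in [3]. The first is whether domain structures persist down to the minimum of the neutral curve. The second concerns perturbations that vary along the walls. Stable zig-zags were predicted for deep quenches from a one-dimensional calculation, with the warning that two-dimensional instabilities might matter close to threshold. The two-dimensional studies quoted there deal with anisotropic systems [5].

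More is known about single walls. Near threshold they are described by two coupled second-order amplitude equations [6,7]. Their existence in the Swift-Hohenberg equation has been proved [8], and they have been continued numerically, with the period along the wall fixed by the rolls [9]. The amplitude equations miss the exponentially weak pinning of a wall to the rolls [10]. They therefore cannot decide the stability of several widely spaced walls, which have nearly neutral modes. To our knowledge, the two-dimensional stability of such structures in isotropic systems has remained open.

Here we settle it close to threshold. In sec. II we introduce the equations and some exact identities. In sec. III we show that a structure which is not strongly unstable consists of well separated walls. In sec. IV we prove that one-dimensional stability requires the domain widths to diverge at least like the inverse distance from threshold. In sec. V we prove that wide domains are destroyed by a long-wave instability along the walls, which locking cannot prevent.

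## II. Domain Structures Within the Ginzburg-Landau Equation

Rolls in an isotropic system are described by the Newell-Whitehead-Segel equation [11],

$$\partial_TA=-(i\partial_X+\partial_Y^2)^2A+\lambda A-|A|^2A. \tag{1}$$

Solutions $A=e^{iQ_xX}A_1(Y,T)$ obey the equation studied in [3],

$$\partial_TA_1=D_2\partial_Y^2A_1-\partial_Y^4A_1+\Sigma A_1-|A_1|^2A_1, \tag{2}$$

with $D_2=2Q_x$ and $\Sigma=\lambda-Q_x^2$. For $Q_x<0$ its neutral curve has two minima. We measure the distance from them by

$$\mu=\epsilon^2=\lambda/Q_x^2=1+4\Sigma/D_2^2 .$$

Small $\mu$ thus means small $\lambda$ at fixed $Q_x$, or a deep quench in $Q_x$ at fixed $\lambda$.

With $A=\sqrt\lambda\,e^{iQ_xX}U$, $x=|Q_x|X$, $y=|Q_x|^{1/2}Y$ and $t=Q_x^2T$, eq. (1) becomes the case $\gamma=1$ of

$$\partial_tU=-S^2U+\mu(1-|U|^2)U,\qquad S=1+\partial_y^2+i\gamma\partial_x+\nu\partial_x^2,\qquad \nu=\tfrac14(1-\gamma^2). \tag{3}$$

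The cases $0\le\gamma<1$ are the complex Swift-Hohenberg equation $\partial_TA=rA-(1+\nabla^2)^2A-|A|^2A$. There $A=\sqrt r\,e^{i\gamma X}U$, $x=(1-\gamma^2)X/2$, $y=\sqrt{1-\gamma^2}\,Y$ and $\mu=r/(1-\gamma^2)^2$. All estimates below are uniform in $\gamma\in[0,1]$.

Steady solutions $u(y)$ satisfy

$$P^2u=\mu Vu,\qquad P=1+\partial_y^2,\qquad V=1-|u|^2. \tag{4}$$

The local wave number has the sign of $J=\operatorname{Im}(\bar uu')$. We speak of a zig where $J>0$ and of a zag where $J<0$. A single wall has a width of order $\mu^{-1/2}$.

*A domain structure is a bounded solution of (4) for which $J$ has two zeros at least $\mu^{-1/2}$ apart. The infimum of all such distances is denoted by $L$.* No periodicity, symmetry or bound on the number of walls is assumed.

Perturbations obey $\partial_t\phi=-\mathcal L\phi$, where

$$\mathcal L\phi=S^2\phi-\mu V\phi+2\mu\operatorname{Re}(\bar u\phi)\,u .$$

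This operator is self-adjoint for $\langle f,g\rangle=\operatorname{Re}\int\bar fg$. Let $\mathcal L_1$ be its restriction to functions of $y$, and put $\mathcal E(\phi)=\langle\mathcal L\phi,\phi\rangle$ and $\mathcal E_1(\phi)=\langle\mathcal L_1\phi,\phi\rangle$. The largest growth rates in one and two dimensions are

$$\sigma_1=-\inf\frac{\mathcal E_1(\phi)}{\|\phi\|^2},\qquad \sigma_2=-\inf\frac{\mathcal E(\phi)}{\|\phi\|^2},$$

with smooth $\phi$ of compact support on the line and in the plane, respectively. A slow cutoff in $x$ shows that $\sigma_2\ge\sigma_1$. It also shows that trial functions periodic in $x$ may be used for $\sigma_2$.

Let $\nabla_\pm=\partial_y\pm i$ and $w=Pu$. Translations and phase rotations give two neutral modes,

$$\psi_\pm=\nabla_\pm u,\qquad \mathcal L_1\psi_\pm=0,\qquad \nabla_\mp\psi_\pm=w,\qquad P\psi_\pm=\nabla_\pm w. \tag{5}$$

The mode $\psi_+$ vanishes on the zag rolls $e^{-iy}$, and $\psi_-$ vanishes on the zig rolls $e^{iy}$. By (4) and (5), $(\bar\psi_\pm P\psi_\pm)'=\bar w\nabla_\pm w+\mu V\bar\psi_\pm u$. The real part of this relation integrates to

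$$2\operatorname{Re}(\bar\psi_\pm P\psi_\pm)=|w|^2-\tfrac\mu2V^2+H_\pm \tag{6}$$

with constants $H_\pm$.

For real $\alpha(x,y)$ and any $\psi(y)$ we have $S(\alpha\psi)=\alpha P\psi+B$, where

$$B=(i\gamma\alpha_x+\alpha_{yy}+\nu\alpha_{xx})\psi+2\alpha_y\psi' .$$

Similarly, $S(\alpha^2\psi)=\alpha^2P\psi+2\alpha B+2(\alpha_y^2+\nu\alpha_x^2)\psi$. The remaining terms of $\mathcal L$ commute with $\alpha$, so

$$\mathcal E(\alpha\psi)=\|B\|^2-2\int(\alpha_y^2+\nu\alpha_x^2)\operatorname{Re}(\bar\psi P\psi)+\langle\alpha^2\psi,\mathcal L_1\psi\rangle. \tag{7}$$

The same formula holds for $\mathcal E_1$ if $\alpha=\alpha(y)$.

## III. Domain Structures Close to Threshold

Both theorems will be proved by contradiction, so we consider sequences of domain structures with $\mu\to0$. We pass to subsequences freely. The symbol $o(1)$ refers to the sequence, and $c,C$ are positive constants independent of its members. A dot denotes the derivative with respect to $s=\epsilon y$.

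Put $a_\pm=\mp\frac i2e^{\mp iy}\psi_\pm$ and $p_\pm=-\frac1{4\epsilon}e^{\mp iy}P\psi_\pm$. Then

$$u=a_+e^{iy}+a_-e^{-iy},\qquad w=2i\epsilon(p_+e^{iy}-p_-e^{-iy}),\qquad J=|a_+|^2-|a_-|^2,$$

and (4) is equivalent to

$$\dot a_\pm=p_\pm-e^{\mp2iy}p_\mp,\qquad \dot p_\pm=-\tfrac14e^{\mp iy}Vu. \tag{8}$$

We write this as $\dot z=F(z,y)$ with $z=(a_+,a_-,p_+,p_-)$. By *rolls* we mean the constant solutions $(e^{i\theta},0,0,0)$ and $(0,e^{i\theta},0,0)$. The constants in (6) become

$$I_\pm\equiv\mp\frac{H_\pm}{16\epsilon}=\operatorname{Im}(\bar a_\pm p_\pm)+O(\epsilon)\,(|p_+|^2+|p_-|^2+V^2). \tag{9}$$

**Lemma 1.** *For small $\mu$ all bounded solutions satisfy $|z|\le C$.*

*Proof.* The derivatives of $u$ are bounded by interpolation. Multiply (4) by $\Omega\bar u$, with $\Omega=\operatorname{sech}\epsilon(y-y_0)$, and integrate:

$$\int\Omega|w|^2+\operatorname{Re}\int\bar w(2\Omega'u'+\Omega''u)=\mu\int\Omega(|u|^2-|u|^4).$$

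We have $|\Omega'|\le\epsilon\Omega$ and $|\Omega''|\le\mu\Omega$. An integration by parts gives $\int\Omega|u'|^2\le2\int\Omega(|u|^2+|w|^2)$. Hence

$$\int\Omega\,(|u|^4+|u'|^2+|w|^2/\mu)\,dy\le C/\epsilon .$$

Since $|\dot a_\pm|=|w|/2\epsilon$, the $a_\pm$ are bounded in $H^1$ on every unit interval in $s$, and therefore pointwise. By (8) the $\dot p_\pm$ are then bounded. The bound on the mean square of $w/\epsilon$ now bounds $p_\pm$. ∎

Thus $z$ is uniformly Lipschitz in $s$. Every sequence of translates has a locally uniform limit, which solves the averaged system $\dot z=\bar F(z)$. That system consists of $p_\pm=\dot a_\pm$ and the amplitude equations of [6],

$$4\ddot a_\pm=N_\pm a_\pm,\qquad N_\pm=|a_\pm|^2+2|a_\mp|^2-1. \tag{10}$$

For $\phi=f_+(s)e^{iy}+f_-(s)e^{-iy}$, the quantity $\mathcal E_1(\phi)/\epsilon$ converges to

$$\mathcal Q(f)=\int\Big\{\sum_\pm\big[4|\dot f_\pm|^2+N_\pm|f_\pm|^2+2\xi_\pm^2\big]+8\xi_+\xi_-\Big\}ds,\qquad \xi_\pm=\operatorname{Re}(\bar a_\pm f_\pm).$$

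If $\sigma_1\le o(\mu)$, every limit therefore has $\mathcal Q\ge0$.

We call a solution of (10) a *wall* if its phases are constant and its moduli $r_\pm$ are strictly monotone, one from 0 to 1 and the other from 1 to 0. The next lemma uses a standard Liouville argument [12]. For minimizing walls the monotonicity is known [7].

**Lemma 2.** *Let $a_\pm$ be a bounded solution of (10) with $\mathcal Q\ge0$. Then it is a wall, or exactly one component vanishes identically and the other has no zeros. In the second case it is a roll if the constant currents $j_\pm=\operatorname{Im}(\bar a_\pm\dot a_\pm)$ vanish.*

*Proof.* Let $q\ge0$ be a form consisting of $4\int|\dot f|^2$ and a potential term. Let $f$ be a bounded solution of its Euler-Lagrange equation. Suppose that $q(\vartheta\tilde f)\le q(\vartheta f)$ for all cutoffs $\vartheta$. The right-hand side equals $4\int\dot\vartheta^2|f|^2$, which tends to zero for ever slower cutoffs. By the Cauchy-Schwarz inequality, $\tilde f$ is then also a solution, and hence smooth.

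If $a_+(s_0)=0$, apply this to $f=(ia_+,0)$ and $\tilde f=\operatorname{sgn}(s-s_0)f$. It gives $\dot a_+(s_0)=0$ and so $a_+\equiv0$. The same holds for $a_-$. The zero solution violates $\mathcal Q\ge0$. A single component without current has a positive bounded modulus with $4\ddot r=r^3-r$, so $r\equiv1$.

Now let neither component have zeros, so that

$$4\ddot r_\pm=N_\pm r_\pm+4j_\pm^2/r_\pm^3 .$$

Take $f_\pm=a_\pm(h_\pm/r_\pm+ig_\pm)$, with real $h_\pm$ of compact support and $\dot g_\pm=-2j_\pm h_\pm/r_\pm^3$. Outside the support, $g_\pm$ is constant and can be cut off at arbitrarily small cost. This yields the second variation of the radial equations,

$$q(h)=\int\Big\{\sum_\pm\big[4\dot h_\pm^2+(N_\pm+2r_\pm^2-12j_\pm^2/r_\pm^4)h_\pm^2\big]+8r_+r_-h_+h_-\Big\}ds\ge0 .$$

Apply the first paragraph to $f=(\dot r_+,\dot r_-)$ and $\tilde f=(|\dot r_+|,-|\dot r_-|)$. By the strong maximum principle, either both moduli are constant or $\dot r_+\dot r_-<0$ everywhere.

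Two constant positive moduli are impossible, because $f_\pm=\pm\vartheta a_\pm/r_\pm^2$ gives $\mathcal Q=\int[O(\dot\vartheta^2)-4\vartheta^2]$. This applies also to the limits of translates as $s\to\pm\infty$. Each modulus therefore tends to zero at one end. Then $j_\pm=0$, and the radial equations give the limit 1 at the other end. ∎

Near the zig rolls we measure the distance from them by

$$\Xi=(\rho,\pi_+,v,\pi_-)=(|a_+|^2-1,\ p_+/a_+,\ a_-/a_+,\ p_-/a_+).$$

Near the zag rolls we interchange the subscripts. Put $\ell=\epsilon L$.

**Lemma 3.** *Let $\sigma_1\le o(\mu)$. Then $\ell\to\infty$. There are at least two points $s_j$, near each of which $z$ approaches a wall. They divide the line into alternating zig and zag domains, and the infimum of the widths is $\ell+o(1)$.*

*Let $d(s)$ be the distance to the nearest $s_j$. Call the part of a domain with $d\ge d_0$ its core, where $d_0$ is a large constant. Let $m$ be the supremum over all domains of the infimum of $|\Xi|$ on the core. Then*

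$$|\Xi|\le C(e^{-cd}+e^{-c\ell})\ \text{ in the cores},\qquad |I_\pm|\le Cm^2,\qquad ce^{-C\ell}\le m\le Ce^{-c\ell}. \tag{11}$$

*Proof.* A limit taken at a zero of $J$ has $r_+=r_-$ there, so it is a wall. By (9), $I_\pm\to0$. Hence every limit of translates is a wall or a roll.

On a wall, $r_+-r_-$ has one zero and changes sign there. The distance in $s$ between two zeros of $J$ must therefore tend to zero or to infinity. We choose one $s_j$ in each cluster of zeros. At points with $d\to\infty$ the limit cannot be a wall. Thus $|\Xi|$ is as small as we wish in the cores if $d_0$ is large, and $m\to0$.

In a zig core, $\Xi$ obeys a closed system, periodic in $y$, for which $\Xi=0$ is an exact solution. The average of its linearization is

$$\dot\rho=2\operatorname{Re}\pi_+,\qquad\dot\pi_+=\rho/4,\qquad\dot v=\pi_-,\qquad\dot\pi_-=v/4. \tag{12}$$

Its matrix $\Lambda$ is diagonalizable. The eigenvalues are $\pm1/\sqrt2$ for the amplitude $\rho$, $\pm1/2$ for the minority component $v$, and 0 for $\operatorname{Im}\pi_+$. A periodic linear change of variables, $O(\epsilon)$ close to the identity, gives

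$$\dot\Xi=\Lambda\Xi+O\big((\epsilon+|\Xi|)|\Xi|\big). \tag{13}$$

By (9), $I_-=O(|\Xi|^2)$, and the neutral coordinate is $I_++O((\epsilon+|\Xi|)|\Xi|)$. Variation of constants in the hyperbolic coordinates now yields

$$|\Xi|\le C(e^{-d/4}+|I_+|). \tag{14}$$

In a zag core $I_+$ and $I_-$ change roles. Both kinds of domain occur, so $|I_\pm|\le Cm^2$. Then (14) gives $m\le C(e^{-c\ell}+m^2)$, and the upper bounds follow.

Finally, the set $J=0$ has a positive distance from the rolls, which are equilibria of (8). Gronwall's inequality in a domain of width at most $2\ell$ gives the lower bound on $m$. ∎

Besides $\psi_\pm$ there is a third, nearly neutral mode, which shifts the envelope relative to the rolls. We write $\omega$ for a bound $Ce^{-c/\epsilon}$ and use Neishtadt's averaging theorem [13] in the following form. Let $F(z,\tau)$ be real-analytic and $2\pi$-periodic in $\tau$. On any ball there is a periodic change of variables $z=\Psi(\zeta,y)=\zeta+O(\epsilon)$ that takes $\dot z=F(z,s/\epsilon)$ into

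$$\dot\zeta=F_\epsilon(\zeta)+O(\omega),\qquad F_\epsilon=\bar F+O(\epsilon).$$

These estimates hold in a fixed complex neighborhood, and hence also for derivatives.

**Lemma 4.** *There is a function $\mathcal U(s,\tau)$, $2\pi$-periodic in $\tau$ and with uniformly bounded derivatives, such that $u(y)=\mathcal U(\epsilon y,y)$ and*

$$[1+(\epsilon\partial_s+\partial_\tau)^2]^2\,\mathcal U=\mu(1-|\mathcal U|^2)\,\mathcal U+O(\omega) \tag{15}$$

*in every $C^n$. In particular, $\psi_0(y)=\mathcal U_s(\epsilon y,y)$ satisfies $\mathcal L_1\psi_0=O(\omega)$. In the cores, $\mathcal U_s$ and all its derivatives are $O(|\Xi|+\omega)$, and*

$$\mathcal U_s=p_+e^{i\tau}+p_-e^{-i\tau}+O(\epsilon|\Xi|+\omega), \tag{16}$$

*also after differentiation in $\tau$.*

*Proof.* The function $\mathcal Z(s,\tau)=\Psi(\zeta(s),\tau)$ satisfies $(\partial_s+\epsilon^{-1}\partial_\tau)\mathcal Z=F(\mathcal Z,\tau)+O(\omega)$. Form $\mathcal U$ from $\mathcal Z$ as $u$ is formed from $z$. Eliminating the other components gives (15).

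For a roll, $\zeta$ is periodic in $y$, so the mean of $F_\epsilon(\zeta)$ is $O(\omega)$. Its variation over a period is at most $C\epsilon\sup|F_\epsilon(\zeta)|+O(\omega)$. Hence $F_\epsilon(\zeta)=O(\omega)$ for a roll.

The map $z\mapsto F_\epsilon(\Psi^{-1}(z,y))-\bar F(z)$ is thus $O(\omega)$ at the rolls and $O(\epsilon)$ in $C^1$. It follows that $\dot\zeta=\bar F(z)+O(\epsilon|\Xi|+\omega)$. Since $\mathcal Z_s=\partial_\zeta\Psi\,\dot\zeta$, this gives (16). Further differentiation gives the remaining bounds. ∎

## IV. Narrow Domains Without Phase Conservation

We first consider perturbations that do not depend on $x$. The system is infinite, so phase can be exchanged with distant regions. This is the situation that was modeled by ramps in [3].

**Theorem 1.** *There are $\mu_0,c_1,C_1>0$ such that for $0<\mu<\mu_0$ every domain structure with $L\le c_1/\mu$ has*

$$\sigma_1\ge\mu\,e^{-C_1\sqrt\mu\,L}.$$

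*Proof.* Otherwise there is a sequence with $\mu\to0$, $\epsilon\ell\to0$ and $\sigma_1<\mu e^{-n\ell}$ for its $n$-th member. Lemma 3 applies, and $\omega$ is smaller than any power of $\epsilon m$.

*The middle of a domain.* Choose a domain on whose core $|\Xi|\ge m/2$. It is finite, since by (11) and (14) the infimum on an infinite core is $O(m^2)$. After a reflection it is a zig. Put the origin at the minimum of $|\Xi|$, and rotate the phase so that $a_+(0)>0$.

Since $m\to0$, both walls recede to infinity. By (13), $\Xi/m$ converges locally uniformly to a solution of (12) whose norm is at least $1/2$ on the whole line. Its neutral coordinate vanishes, because $I_+=O(m^2)$.

The modes $e^{\pm s/\sqrt2}$ are absent as well. In the tail of the left wall, (10) gives $r_-\sim Ce^{-s/2}$ with $C>0$, while $1-r_+=O(e^{-s/\sqrt2})$. At some fixed distance from that wall, the eigencoordinate with eigenvalue $-1/\sqrt2$ is therefore smaller than the norm of the others. This eigenvalue is strictly the smallest, so by (13) the inequality persists for increasing $s$ throughout the core. It would fail in the limit solution as $s\to-\infty$ if the mode $e^{-s/\sqrt2}$ were present. The right wall excludes $e^{s/\sqrt2}$ in the same way.

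Consequently

$$a_-/m\to f_0=c_+e^{s/2}+c_-e^{-s/2},\qquad p_-/m\to\dot f_0,\qquad p_+/m\to0 .$$

The lower bound on the norm implies $c_+c_-\ne0$.

*A neutral mode with a node.* For real $t_1,t_2$ let $\psi=t_1\psi_-+t_2\psi_0$. By (5) and Lemma 4, locally uniformly in $s$,

$$\psi/m=fe^{-iy}+o(1),\qquad\psi'/m=-ife^{-iy}+o(1),\qquad P\psi/m=o(1).$$

Here $f=\bar\theta c_+e^{s/2}-\theta c_-e^{-s/2}$, with $\theta=t_2/2+2it_1$. We choose $\theta$ so that $\bar\theta c_+/(\theta c_-)>0$. Then $f$ has a zero $s_*$ with $\dot f(s_*)\ne0$.

*The perturbation.* Let $R=m^{-3}$. Let $\vartheta(s)$ be a cutoff that rises from 0 to 1 over $[-2R,-R]$ and falls to 0 over $[s_*-\delta,s_*]$. By (7),

$$\mathcal E_1(\vartheta\psi)=\epsilon m^2\Big[4\int_{s_*-\delta}^{s_*}\dot\vartheta^2|f|^2ds+o(1)\Big]+O(\epsilon/R+\omega R/\epsilon).$$

The integral is $O(\delta)$, and the last term is $o(\epsilon m^2)$.

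For smooth $g(s)$ of compact support,

$$\mathcal L_1(ge^{-iy})=\mu\,[(g-4\ddot g)e^{-iy}+\bar ge^{3iy}+o(1)].$$

Put $\phi=\vartheta\psi+mge^{-iy}$. Using $4\ddot f=f$ and $f(s_*)=0$, we obtain

$$\frac{\mathcal E_1(\phi)}{\epsilon m^2}=8\operatorname{Re}\big[\overline{\dot f(s_*)}\,g(s_*)\big]+\int(4|\dot g|^2+|g|^2)\,ds+O(\delta)+o(1).$$

This is negative for a suitable small $g$ and then a small fixed $\delta$. Since $\|\phi\|^2\le CR/\epsilon$, we get $\sigma_1\ge c\mu m^5\ge c\mu e^{-C\ell}$, a contradiction. ∎

Thus locked domains of bounded length cannot remain stable down to the minimum of the neutral curve. A stable domain must have a width of at least order $\mu^{-1}$, which is much larger than the width of a wall.

## V. Two-Dimensional Systems: Instability of Zig-zags

Theorem 1 leaves room for wide locked domains. We now show that these are unstable in two dimensions.

**Theorem 2.** *There are $\mu_0,c_2,C_2>0$, independent of $\gamma$, such that for $0<\mu<\mu_0$ every domain structure with $L\ge C_2\mu^{-1/2}\ln(1/\mu)$ has*

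$$\sigma_2\ge c_2\,\mu^2/L^2 .$$

The idea is to undulate the zig and the zag rolls along their respective axes. By isotropy this costs no bulk energy at order $k^2$, where $k$ sets the wave number of the undulation. We shall find that a wall does not resist an undulation of the zig alone either, to the order that matters. It does couple the two undulations, and this makes $\mathcal E$ indefinite.

Suppose the theorem is false. Then there is a sequence with $\mu\to0$, $\ell/\ln(1/\epsilon)\to\infty$ and $\sigma_2\le o(\mu^2/L^2)$. Since $\sigma_1\le\sigma_2$, Lemma 3 applies.

We call a term *negligible* if it is $O(e^{-c\ell})$ times fixed powers of $L$ and $1/\epsilon$. Such terms are smaller than any power of $\epsilon/L$. By (11), $H_\pm$ are negligible. Moreover,

$$|V|+|\psi_+\psi_-|+(|w|+|w'|)/\epsilon\le C(e^{-cd}+e^{-c\ell}). \tag{17}$$

Where $d\ge\ell/5$, the mode $\psi_+$ and its derivatives are negligible in a zag, and $\psi_-$ and its derivatives are negligible in a zig.

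We first need four integrals over a wall. Place the wall at $y=0$ and define

$$K=\int_{|y|\le L/4}|w|^2dy,\qquad\Pi=\frac\mu2\int_{|y|\le L/4}V^2dy,\qquad\chi=s\,\vartheta_M(s)\,\psi_0 .$$

Here $\vartheta_M$ equals 1 for $|s|\le M$ and 0 for $|s|\ge2M$, and $M$ is a large fixed multiple of $\ln(1/\epsilon)$. The function $\chi$ describes a dilation of the envelope of the wall.

**Lemma 5.** *The quantities $K$, $\Pi$, $\mathcal E_1(\chi)$ and $2\langle\mu Vu,\chi\rangle$ all equal $4\epsilon G+o(\epsilon^2)$, with the same $G$, which tends to a limit $G_*>0$.*

*Proof.* By (17) and Lemma 4, the region $|s|\ge M$ contributes $O(\epsilon^4)$ to each quantity. For a smooth $\Phi(s,\tau)$, periodic in $\tau$ and supported in $|s|\le2M$, repeated integration by parts shows that

$$\int\Phi(\epsilon y,y)\,dy=\epsilon^{-1}\int\langle\Phi\rangle_\tau\,ds+O(\epsilon^4), \tag{18}$$

where $\langle\cdot\rangle_\tau$ is the mean over $\tau$.

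Write $\mathcal U=b_+(s)e^{i\tau}+b_-(s)e^{-i\tau}+\mathcal R$, with $\mathcal R$ containing the other harmonics. On these, $(1+\partial_\tau^2)^2$ is invertible. Eq. (15) therefore gives first $\mathcal R=O(\epsilon)$ and then $\mathcal R=O(\epsilon^2)$, with all derivatives.

The $b_\pm$ converge with all derivatives to the limiting wall, whose phases are constant. By Lemma 4 and dominated convergence,

$$\int_{|s|\le2M}(1+|s|)\,\big|\operatorname{Im}\big(\overline{\dot b_\pm}\,\partial_s^nb_\pm\big)\big|\,ds\to0,\qquad n=2,3. \tag{19}$$

Let $G=\sum_\pm\int\vartheta_M|\dot b_\pm|^2ds$. It tends to $G_*=\int(\dot r_+^2+\dot r_-^2)\,ds$.

Now use $P(b_\pm e^{\pm iy})=\epsilon(\pm2i\dot b_\pm+\epsilon\ddot b_\pm)e^{\pm iy}$ together with (18). In each of the next three formulas, the terms of order $\epsilon^2$ are of the type (19), and the remainder is $O(\epsilon^3M^2)$:

$$K=\epsilon\sum_\pm\int\vartheta_M|2i\dot b_\pm\pm\epsilon\ddot b_\pm|^2ds+\dots=4\epsilon G+o(\epsilon^2),$$

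$$\mathcal E_1(\chi)=\epsilon^2\int\vartheta_M\big[4|\psi_0'|^2-2\operatorname{Re}(\bar\psi_0P\psi_0)\big]dy+\dots=4\epsilon G+o(\epsilon^2),$$

$$\langle P^2u,\chi\rangle=\epsilon\sum_\pm\operatorname{Re}\int s\,\vartheta_M\overline{\dot b_\pm}\,(-4\ddot b_\pm\pm4i\epsilon\dddot b_\pm)\,ds+\dots=2\epsilon G+o(\epsilon^2).$$

The second formula uses (7). By (4), the third quantity equals $\langle\mu Vu,\chi\rangle$. On the other hand, using (18) in both directions,

$$\langle\mu Vu,\chi\rangle=-\frac\epsilon4\int s\,\vartheta_M\,\partial_s\big\langle(1-|\mathcal U|^2)^2\big\rangle_\tau\,ds+O(\epsilon^4)=\frac\Pi2+O(\epsilon^4).$$

This gives the value of $\Pi$. ∎

*Proof of Theorem 2.* Let

$$\alpha_\pm=\cos k(\gamma y\mp2x),\qquad k^2=\kappa\mu/L,$$

where the constant $\kappa$ will be chosen last. A prime on $\alpha_\pm$ denotes the derivative with respect to $\gamma y\mp2x$. For any $f(y)$,

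$$S(\alpha_\pm f)=\alpha_\pm Pf+2\gamma\alpha_\pm'\nabla_\mp f+\alpha_\pm''f. \tag{20}$$

Applying this rule twice and using (4) and (5), we find

$$\mathcal L(\alpha_\pm\psi_\pm)=4\gamma\alpha_\pm'\,\mu Vu+\alpha_\pm''(4\gamma^2\nabla_\mp w+2\nabla_\pm w)+4\gamma\alpha_\pm'''w+\alpha_\pm''''\psi_\pm. \tag{21}$$

From now on $\mathcal E$ and all two-dimensional inner products are averaged over a period in $x$, and negligible terms are dropped.

Choose a domain of width at most $2L$. After a reflection it is a zig. Put its right wall at $y=0$.

*Undulation of the zig.* Let $\vartheta_+(y)$ equal 1 within a distance $L/4$ of this domain and vanish beyond a distance $L/3$. It varies only where $\psi_+$ is negligible. Let $\chi_{\rm l}$ and $\chi_{\rm r}$ be the functions $\chi$ of the left and right walls. Put

$$\phi_+=\vartheta_+\alpha_+\psi_++\alpha_+'\tilde\chi,\qquad\tilde\chi=-2\gamma(\chi_{\rm l}+\chi_{\rm r}).$$

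For $\alpha_+\psi_+$, the function $B$ in (7) is $\alpha_+''\psi_++2\gamma\alpha_+'w$. We use (6) and (7) for the first term of $\phi_+$, (21) for the cross term, and (20) for the second term. Since $\|\tilde\chi\|_{H^2}^2=O(1/\epsilon)$, the result is

$$\mathcal E(\phi_+)=\frac{k^2}2\Big\{\int_{\vartheta_+=1}\big[(4\gamma^2-1)|w|^2+\tfrac\mu2V^2-H_+\big]dy+8\gamma\langle\mu Vu,\tilde\chi\rangle+\mathcal E_1(\tilde\chi)+O(k^2L)\Big\}.$$

By Lemma 5, each wall contributes

$$4\epsilon G\,\big[(4\gamma^2-1)+1-8\gamma^2+4\gamma^2\big]+o(\epsilon^2)$$

to the braces. The square bracket vanishes for every $\gamma$. Hence

$$\mathcal E(\phi_+)\le k^2\,[\,o(\epsilon^2)+C_3k^2L\,], \tag{22}$$

with $C_3$ independent of $\kappa$.

*Undulation of the zag.* Define $\vartheta_-$ in the same way for the zag to the right of $y=0$. This domain may be very long or infinite. We therefore add a second cutoff $\vartheta_0$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$, and put

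$$\phi_-=\vartheta_-(y)\,\vartheta_0(k^2y)\,\alpha_-\psi_- .$$

For $\alpha=\vartheta_0(k^2y)\alpha_-$, eq. (5) gives

$$B=[\,i(\gamma\alpha_x-2\alpha_y)+\alpha_{yy}+\nu\alpha_{xx}\,]\psi_-+2\alpha_yw=O(k^2+k|w|).$$

The support has length $O(k^{-2})$ and contains at most two walls. Then (6), (7) and (17) give

$$\mathcal E(\phi_-)\le C\int\big[k^4+k^2(|w|^2+\mu V^2)\big]dy\le C_4k^2, \tag{23}$$

with $C_4$ independent of $\kappa$.

*Coupling at the wall.* The supports of $\phi_\pm$ overlap only in $|y|\le L/3$, and the part with $|y|\ge L/4$ is negligible. The relevant averages over $x$ are

$$\langle\alpha_+'\alpha_-\rangle_x=-\tfrac k2\sin2k\gamma y,\qquad\langle\alpha_+''\alpha_-\rangle_x=\langle\alpha_+'\alpha_-'\rangle_x=-\tfrac{k^2}2\cos2k\gamma y .$$

The others follow from $\alpha_\pm''=-k^2\alpha_\pm$. By (17), three terms contribute, up to errors $O(k^4/\epsilon)$.

1. Pair the first term of (21) for $\alpha_+\psi_+$ with $\alpha_-\psi_-$. Since $\operatorname{Re}(\bar u\psi_-)=-V'/2$, an integration by parts gives $-2\gamma^2k^2\Pi$.

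2. Pair the second term of (21) with $\alpha_-\psi_-$. The quantity $\operatorname{Re}(\bar\psi_-\nabla_-w)$ is given by (6), and $\operatorname{Re}(\bar\psi_-\nabla_+w)=(\operatorname{Re}\bar\psi_-w)'-|w|^2$. The result is $k^2[K-\gamma^2(K-\Pi)]$.

3. Pair $\alpha_+'\tilde\chi$ with the first term of (21) for $\alpha_-\psi_-$. This gives $4\gamma^2k^2\langle\mu Vu,\chi_{\rm r}\rangle$.

By Lemma 5 the first and third terms cancel, and $K-\Pi=o(\epsilon^2)$. Since $k^2/\epsilon^2\to0$,

$$\langle\mathcal L\phi_+,\phi_-\rangle=4G_*\epsilon k^2\,(1+o(1)), \tag{24}$$

where $G_*$ belongs to the right wall.

*The growth rate.* Take $\phi=\phi_++\eta\phi_-$ with $\eta=-4G_*\epsilon/C_4$. Eqs. (22)–(24) give

$$\mathcal E(\phi)\le\mu k^2\,\big[\,C_3\kappa-16G_*^2/C_4+o(1)\,\big].$$

For a small fixed $\kappa$ this is at most $-c\mu^2/L$. Also $\|\phi\|^2\le C(L+\eta^2k^{-2})\le C'L$. Hence $\sigma_2\ge c\mu^2/L^2$, contrary to the choice of the sequence. ∎

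For small $\mu$ we have $C_2\mu^{-1/2}\ln(1/\mu)<c_1/\mu$. The two theorems then cover all widths.

**Corollary.** *There is $\mu_0>0$ such that for $0<\mu<\mu_0$ and $0\le\gamma\le1$ every domain structure has $\sigma_2>0$. In particular, in eq. (1) all periodic zig-zags and all zig-zag-zig structures are linearly unstable for $0<\lambda<\mu_0Q_x^2$.*

For the second statement, note that $J$ has infinitely many equally spaced zeros in a periodic zig-zag. In a zig-zag-zig structure $J$ vanishes somewhere and is positive at both ends. If it were stable, its zeros would lie in an interval of length $\mu^{-1/2}$. By Lemma 2 they would belong to a single wall for small $\mu$, and $J$ would have opposite signs at the two ends.

## VI. Conclusion

We have determined the stability of domain structures close to threshold in the isotropic Ginzburg-Landau equation, including the perturbations along the walls that were left out in [3]. A stable state of the form $e^{iQ_xX}A_1(Y)$ can contain at most one wall. Domains narrower than $c_1/\mu$ fail already in one dimension. Wider ones fail through an undulation whose wave number along the walls is of order $(\mu/L)^{1/2}$. The interaction between walls is exponentially small in their distance, whereas the growth rate is bounded below by a power of $L$. Locking therefore cannot suppress the instability.

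This restricts the stability regime proposed in [3] for isotropic systems. There, locked zig-zags require $\lambda/Q_x^2$ to lie below a certain value. The corollary shows that stability also requires $\lambda/Q_x^2\ge\mu_0$. At fixed $\lambda$, too deep a quench thus yields no stable zig-zag.

The constant $\mu_0$ comes from compactness arguments and is not explicit, so our results make no statement about the particular parameter values computed in [3]. We have also not shown that the width $c_1/\mu$ in Theorem 1 is optimal.

Isotropy is used in an essential way. In the anisotropic equation of [3,5] with vanishing mixed derivative and $Q_x=0$, the $X$-dependence only adds $\|\partial_X\phi\|^2$ to the quadratic form, so that $\sigma_2=\sigma_1$. It remains open how much anisotropy is needed to stabilize a zig-zag of given width.

## References

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

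[2] J. Hegseth, J. M. Vince, M. Dubois and P. Bergé, Europhys. Lett. **17**, 413 (1992).

[3] D. Raitt and H. Riecke, Physica D **82**, 79 (1995); arXiv:patt-sol/9402003.

[4] L. Gelens and E. Knobloch, Phys. Rev. E **80**, 046221 (2009); Eur. Phys. J. D **59**, 23 (2010).

[5] W. Pesch and L. Kramer, Z. Phys. B **63**, 121 (1986), and further references in [3].

[6] B. A. Malomed, A. A. Nepomnyashchy and M. I. Tribelsky, Phys. Rev. A **42**, 7244 (1990).

[7] S. Alama, L. Bronsard, A. Contreras and D. Pelinovsky, Arch. Ration. Mech. Anal. **215**, 579 (2015).

[8] M. Haragus and A. Scheel, Eur. J. Appl. Math. **23**, 737 (2012); A. Scheel and Q. Wu, Z. Angew. Math. Mech. **94**, 203 (2014).

[9] D. J. B. Lloyd and A. Scheel, SIAM J. Appl. Dyn. Syst. **16**, 252 (2017).

[10] D. Boyer and J. Viñals, Phys. Rev. E **65**, 046119 (2002).

[11] A. C. Newell and J. A. Whitehead, J. Fluid Mech. **38**, 279 (1969); L. A. Segel, J. Fluid Mech. **38**, 203 (1969).

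[12] H. Berestycki, L. Caffarelli and L. Nirenberg, Ann. Scuola Norm. Sup. Pisa Cl. Sci. **25**, 69 (1997).

[13] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); J.-P. Ramis and R. Schäfke, Nonlinearity **9**, 353 (1996).
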